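# A short proof of the instability of moving plane waves in the Schrödinger–wave system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goudon and Rota Nodari proved that, for a weakly coupled Schrödinger–wave system on the torus, the plane wave at rest is stable while moving plane waves are in general spectrally and orbitally unstable. Their proof counts the unstable eigenvalues with an index theorem. We give a short direct proof. The unstable eigenvalues come from two applications of the intermediate value theorem, and orbital instability comes from one Duhamel estimate. The argument gives the exact number of unstable eigenvalues at every coupling strength. We also give short proofs of the accompanying stability theorems.

## 1. Introduction

### The model

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $n\ge3$ and $\gamma,c>0$. Let $\sigma_1\in C^\infty(\mathbb T^d)$ be real and even. Let $\sigma_2\in C_c^\infty(\mathbb R^n)$ be real and radial, with $\widehat\sigma_2(\xi)\neq0$ for all $\xi$. These assumptions follow from hypotheses (H1)–(H4) of [GR1]. Put
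$$Sf=\gamma\,\sigma_1\star f,\qquad s_m=\gamma\int_{\mathbb T^d}\sigma_1(x)e^{-im\cdot x}dx\in\mathbb R,\qquad \Gamma=(-\Delta_z)^{-1}\sigma_2,\qquad \kappa=\int_{\mathbb R^n}|\nabla\Gamma|^2dz .$$
Thus $S$ multiplies the $m$-th Fourier coefficient by $s_m$. The Schrödinger–wave system, a quantum version of the friction model of Bruneau and De Bièvre [BD], is
$$i\partial_tU+\tfrac12\Delta_xU=\Big(S\!\int\sigma_2\Psi\,dz\Big)U,\qquad c^{-2}\partial_t^2\Psi-\Delta_z\Psi=-\sigma_2\,S|U|^2 .$$
For each $k\in\mathbb Z^d$ it has the plane wave solution $U=e^{i(\omega t+k\cdot x)}$, $\Psi=-s_0\Gamma$, where $\omega=\kappa s_0^2-|k|^2/2$.

Write a general solution as $U=e^{i(\omega t+k\cdot x)}(1+u)$, $\Psi=-s_0\Gamma+\psi$. The system becomes
$$\partial_tu=\tfrac i2\Delta_xu-k\cdot\nabla_xu-iV(1+u),\qquad \partial_t\psi=c\chi,\qquad \partial_t\chi=c\Delta_z\psi-c\sigma_2Sr,\tag{1}$$
where
$$V=S\!\int\sigma_2\psi\,dz,\qquad r=|1+u|^2-1 .$$
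The unknown $X=(u,\psi,\chi)$, with $\psi$ and $\chi$ real, lies in the real Hilbert space
$$\mathcal X=H^1(\mathbb T^d;\mathbb C)\times L^2(\mathbb T^d;\dot H^1(\mathbb R^n))\times L^2(\mathbb T^d\times\mathbb R^n).$$
We write $\|\cdot\|$ for its norm and $\|\cdot\|_2$ for $L^2$ norms. In these norms the torus has total measure one. Let $L$ be the linearization of (1) at $0$.

The orbit of the plane wave is $\mathcal O=\{(e^{i\alpha}-1,0,0):\alpha\in\mathbb R\}$. Let $P$ be the orthogonal projection that subtracts the mean in $x$. It annihilates $\mathcal O$, so
$$\|Pu\|_2\le\|PX\|\le\operatorname{dist}(X,\mathcal O).\tag{2}$$
Note that $\|Pu\|_2$ is the $L^2$ distance from $U$ to the line $\mathbb Ce^{ik\cdot x}$.

### Previous results

Goudon and Rota Nodari [GR1] assume the smallness condition
$$4\gamma^2\kappa\Big(\int_{\mathbb T^d}|\sigma_1|\,dx\Big)^2<1.\tag{3}$$
Their main result [GR1, §5] is that the unstable eigenvalues of $L$ are not real and that their number is
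$$\#\{m\ne0:\ s_m\neq0,\ |m|^2\le2|k\cdot m|\}.\tag{4}$$
They deduce that the plane wave is spectrally and orbitally unstable when $k\ne0$ and all $s_m\neq0$. They also prove spectral, linear and orbital stability for $k=0$. The same three properties hold, for every $k$, for the Hartree equation
$$i\partial_tU+\tfrac12\Delta U=-\kappa\,(S^2|U|^2)\,U.\tag{5}$$

Their instability proof computes the Morse index of the Hessian of the energy and passes to a generalized eigenvalue problem. It then determines several essential spectra, applies the index theorem of Chugunova and Pelinovsky [CP], and evaluates three further indices. The nonlinear step uses approximate eigenvectors from Shatah and Strauss [SS], and an argument from [GSS] to handle the orbit. The companion paper [GR2] develops the approach on a two-level model, and a general index theory is given in [LZ]. I know of no other proof for the present system.

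### The result

Define the finite set
$$\mathcal N_k=\{m\in\mathbb Z^d\setminus\{0\}:\ s_m\ne0,\ \ |m|^4<4(k\cdot m)^2+4\kappa s_m^2|m|^2\}.$$

**Theorem.** *Let $k\in\mathbb Z^d$. Condition (3) is not assumed.*

**(a)** *The spectrum of $L$ in $\{\operatorname{Re}\lambda>0\}$ consists of exactly $\#\mathcal N_k$ eigenvalues, counted with algebraic multiplicity. There is one eigenvalue $\lambda_m$ in each Fourier mode $m\in\mathcal N_k$, and it is real if and only if $k\cdot m=0$. The spectrum in $\{\operatorname{Re}\lambda<0\}$ consists of the numbers $-\overline{\lambda_m}$. The same holds if $H^1$ is replaced by $L^2$ in $\mathcal X$.*

**(b)** *If $\mathcal N_k\neq\emptyset$, there are $\varepsilon_0,\mu>0$ and solutions with $\|X(0)\|$ arbitrarily small such that*
$$\|Pu(T)\|_2\ge\varepsilon_0\quad\text{for some }\ 0\le T\le\mu^{-1}\log(1/\|X(0)\|).$$

**(c)** *Suppose that $k=0$ and $\theta:=\max_{m\ne0}4\kappa s_m^2/|m|^2<1$. Then, for all sufficiently small $X(0)$ and all $t\in\mathbb R$,*
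$$\operatorname{dist}(X(t),\mathcal O)\le C\|X(0)\|.$$
*Moreover $\sup_t\|e^{tL}P\|<\infty$, and the spectrum of $L$ is imaginary. If $\theta<1$, the same conclusions hold for (5), with $X=u\in H^1$, for every $k$.*

This contains the results of [GR1]. If $k\neq0$ and $s_k\ne0$, then $k\in\mathcal N_k$, so the wave is spectrally and orbitally unstable. By (2), part (b) gives orbital instability both in the energy norm and in the $L^2$-based norm of [GR1, §5].

Next, (3) gives $4\kappa s_m^2<1$ for all $m$, hence $\theta<1$. If the integer $|m|^2-2|k\cdot m|$ is positive, then
$$|m|^4-4(k\cdot m)^2\ge|m|^2>4\kappa s_m^2|m|^2 .$$
So under (3) the set $\mathcal N_k$ is exactly the set in (4), and all its elements have $k\cdot m\ne0$.

### What is new

The main contribution is the proof. It uses no index theory, Hessian spectrum, spectral theory of the propagator or phase modulation. Its only external inputs are textbook facts about semigroups and compact operators. The statement also improves on [GR1] in three ways: (a) and (b) need no smallness, one unstable mode suffices in (b), and data small in the energy norm escape in the $L^2$ norm of $U$ alone.

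The ideas have the following sources.

- The mechanism is the radiation-induced instability studied in [HBW].
- Lemma 2 adapts an argument of Biane [B] from free probability. The key observation here is that the substitution $\lambda=i/w$ puts the dispersion relation in Biane's form.
- Section 5 is a direct proof, adapted to the orbit, of the instability principle of Rutman–Daleckii, Henry [H, Theorem 5.1.5] and Shatah–Strauss [SS]. See [GTZ] for its history.
- Eliminating the mean of $u$ by mass conservation is familiar for NLS plane waves [FGL].

## 2. The flow and its conserved quantities

Constants $C$ depend only on $k,\gamma,c,\sigma_1,\sigma_2$. Write (1) as $\partial_tX=LX+F(X)$, where $L=A+B$ and
$$AX=(\tfrac i2\Delta_xu-k\cdot\nabla_xu,\ c\chi,\ c\Delta_z\psi),$$
$$BX=(-iV,\ 0,\ -2c\sigma_2S\operatorname{Re}u),\qquad F(X)=(-iVu,\ 0,\ -c\sigma_2S|u|^2).$$
The free operator $A$ is skew-adjoint. We have $|\int\sigma_2\psi\,dz|\le\sqrt\kappa\,\|\nabla_z\psi\|_{L^2_z}$, and $S$ is bounded from $L^1$ to $C^1$. Hence $B$ is bounded, and $F$ is a continuous quadratic map with
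$$\|F(X)\|\le C_F\|X\|^2.$$

Standard semilinear theory [P, Theorems 6.1.4 and 6.1.5] gives a unique continuous solution of Duhamel's equation. It persists as long as it stays bounded, and it is $C^1$ in time if $X(0)\in D(A)$. By Gronwall's lemma it depends continuously on $X(0)$.

Put $W=S\int\sigma_2\Psi\,dz$. The mass $M=\|U\|_2^2$ and the energy
$$E=\|\nabla U\|_2^2+\big(\|\nabla_z\Psi\|_2^2+\|\chi\|_2^2\big)+2\langle W,|U|^2\rangle$$
are conserved. Indeed, for data in $D(A)$, the mass is constant because $W$ is real. The first two terms of $E$ have derivatives $-2\langle W,\partial_t|U|^2\rangle$ and $-2\langle\partial_tW,|U|^2\rangle$, which cancel the derivative of the third. The general case follows by density.

Completing the square in $\Psi$, the conserved quantity $\mathcal H=E-|k|^2M+\kappa s_0^2M^2$ becomes
$$\mathcal H=\sum_{m\ne0}(|m|^2+2k\cdot m)|u_m|^2-\kappa\|PSr\|_2^2+\|\nabla_z(\psi+\Gamma Sr)\|_2^2+\|\chi\|_2^2,\tag{6}$$
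where $u_m$ are the Fourier coefficients of $u$. Since $|m|^2+2k\cdot m\ge\frac12|m|^2-2|k|^2$ and $\|Sr\|_2\le C(1+M)$, every solution is bounded, hence global.

Write $1+u=v+Pu$ with $v=v(t)\in\mathbb C$. Then $|v|^2+\|Pu\|_2^2=M$ and $Pr=2\operatorname{Re}(\bar vPu)+P|Pu|^2$. Therefore
$$\|PSr\|_2\le2\sqrt M\,\|SPu\|_2+C\|Pu\|_2^2.\tag{7}$$
This yields a converse to (2).

**Lemma 1.** *There is a constant $C_0$ such that, if $\|X(0)\|\le1$, then for all $t$*
$$\operatorname{dist}(X(t),\mathcal O)\le C_0\big(\|X(0)\|+\|Pu(t)\|_2\big).$$

*Proof.* Let $\delta=\|X(0)\|$ and $\eta=\|Pu(t)\|_2\le\sqrt M\le2$. Evaluating at time $0$ gives $|M-1|\le3\delta$ and $|\mathcal H|\le C\delta^2$. By (7), the function $Sr=s_0(M-1)+PSr$ is $O(\delta+\eta)$ in $L^2$. By (6), so are $\nabla u$, $\nabla_z\psi$ and $\chi$. Finally,
$$\big||v|-1\big|\le\big||v|^2-1\big|=|M-1-\eta^2|\le C(\delta+\eta).\qquad\square$$

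## 3. A lemma in one complex variable

**Lemma 2.** *Let $\rho$ be an even positive measure on $\mathbb R$ such that*
$$\int\frac{d\rho(\tau)}{1+\tau^2}<\infty,\qquad\int\frac{d\rho(\tau)}{(x-\tau)^2}=\infty\quad\text{for every }x\in\mathbb R.$$
*For $\beta\in\mathbb R$, put*
$$G(w)=\beta w+\int\frac{w}{w^2-\tau^2}\,d\rho(\tau).$$
*If $\beta\le0$, then $G$ takes no real value in $\{\operatorname{Im}w>0\}$. If $\beta>0$, it takes every real value there exactly once, with nonzero derivative.*

*Proof.* The integrand equals $\frac12\big(\frac1{w-\tau}+\frac1{w+\tau}\big)$, and $\rho$ is even. So for nonreal $w_1,w_2$,
$$\frac{G(w_1)-G(w_2)}{w_1-w_2}=\beta-\int\frac{d\rho(\tau)}{(w_1-\tau)(w_2-\tau)},\tag{8}$$
where the left side means $G'(w_1)$ if $w_1=w_2$. Taking $w_1=w$ and $w_2=\bar w$, we see that $G(w)$ is real exactly when
$$I(w):=\int\frac{d\rho(\tau)}{|w-\tau|^2}=\beta .$$
This is impossible if $\beta\le0$. Assume now that $\beta>0$.

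*Existence.* For fixed $x$, the function $I(x+iy)$ decreases strictly and continuously from $\infty$ to $0$ as $y$ runs over $(0,\infty)$. So it equals $\beta$ at a unique height $y(x)$. The function $y(x)$ is even. It is continuous because strict inequalities $I(x+iy_1)>\beta>I(x+iy_2)$ persist under small changes of $x$. Since $G(-\bar w)=-\overline{G(w)}$, the function
$$h(x)=G(x+iy(x))$$
is real, continuous and odd.

One of the two numbers $|w\pm\tau|$ is at least $\sqrt{x^2+\tau^2}$. So at $w=x+iy(x)$, the Cauchy–Schwarz inequality gives
$$\Big|\frac{G(w)}w-\beta\Big|\le\int\frac{d\rho(\tau)}{|w-\tau||w+\tau|}\le2\sqrt\beta\,\Big(\int\frac{d\rho(\tau)}{x^2+\tau^2}\Big)^{1/2}\longrightarrow0\qquad(|x|\to\infty).$$
Hence $h$ is unbounded. Being odd and continuous, it takes every real value.

*Uniqueness and simplicity.* Let $w_1,w_2$ lie in the upper half-plane, with $I(w_1)=I(w_2)=\beta$. The real part of (8) is then
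$$\frac12\int\Big|\frac1{w_1-\tau}-\frac1{\overline{w_2}-\tau}\Big|^2d\rho(\tau)>0 .$$
Thus $G(w_1)\ne G(w_2)$ if $w_1\neq w_2$, and $G'(w_1)\ne0$. $\square$

## 4. The spectrum: proof of (a)

Write $u=q+ip$ and complexify, so that $q,p,\psi,\chi$ may be complex. Then $L$ is the direct sum of its restrictions $L_m$ to the Fourier modes $e^{im\cdot x}$. With $a=|m|^2/2$, $b=k\cdot m$ and $s=s_m$,
$$L_m(q,p,\psi,\chi)=\Big(ap-ibq,\ \ -aq-ibp-s\!\int\sigma_2\psi\,dz,\ \ c\chi,\ \ c\Delta_z\psi-2cs\,q\,\sigma_2\Big).$$

The $m$-th block of $B$ has rank at most two and norm at most $C(1+|m|)|s_m|$, which tends to $0$. So $B$ is compact, whether we use $H^1$ or $L^2$. Since $A$ is skew-adjoint, the Fredholm alternative shows that the spectrum of $L$ off the imaginary axis consists of eigenvalues. Their generalized eigenspaces split over the modes, so it suffices to study each $L_m$.

**Reduction to a scalar equation.** Let $\operatorname{Re}\lambda\ne0$, and consider $(\lambda-L_m)X=Y$. The resolvent of the free wave equation expresses $(\psi,\chi)$ in terms of $q$ and $Y$. When $Y=0$ it gives
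$$\widehat\psi=-\frac{2sq\,\widehat\sigma_2}{|\xi|^2+\lambda^2/c^2},\qquad\chi=\frac\lambda c\,\psi.$$
For general $Y$, the first two equations therefore become
$$\begin{pmatrix}\lambda+ib&-a\\ a-2s^2K(\lambda)&\lambda+ib\end{pmatrix}\begin{pmatrix}q\\p\end{pmatrix}=R(\lambda)Y,\qquad K(\lambda)=\int\frac{|\widehat\sigma_2(\xi)|^2}{|\xi|^2+\lambda^2/c^2}\frac{d\xi}{(2\pi)^n},$$
where $R(\lambda)$ is a bounded operator depending holomorphically on $\lambda$. So $\lambda$ is an eigenvalue exactly when it is a zero of the determinant
$$D(\lambda)=(\lambda+ib)^2+a^2-2as^2K(\lambda).$$
If $m=0$ or $s=0$, there is no zero off the imaginary axis. Assume from now on that $a>0$ and $s\ne0$. Since $D(-\bar\lambda)=\overline{D(\lambda)}$, we need only consider $\operatorname{Re}\lambda>0$.

A simple zero of $D$ is an algebraically simple eigenvalue of $L_m$. Indeed, the kernel is one-dimensional because $a\neq0$. By Cramer's rule the resolvent has at most a simple pole there, whereas a Jordan chain would produce a double pole.

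**Solving the scalar equation.** Put $\lambda=i/w$, so that $\operatorname{Re}\lambda>0$ means $\operatorname{Im}w>0$. Let $\nu$ be the even measure on $\mathbb R$ obtained by sending
$$\frac{|\widehat\sigma_2(\xi)|^2}{|\xi|^2}\frac{d\xi}{(2\pi)^n}$$
to $\tau=\pm1/(c|\xi|)$, half to each sign. Its mass is $\kappa$. By polar coordinates it has a continuous density on $\mathbb R\setminus\{0\}$, which is positive because $\widehat\sigma_2$ never vanishes. We have
$$K(i/w)=\int\frac{w^2}{w^2-\tau^2}\,d\nu=\kappa+\int\frac{\tau^2}{w^2-\tau^2}\,d\nu .$$
Since $(i/w+ib)^2=-(w^{-2}+2bw^{-1}+b^2)$, it follows that
$$-w\,D(i/w)=2b+\beta w+\int\frac w{w^2-\tau^2}\,d\rho(\tau)=2b+G(w),$$
where
$$\beta=b^2-a^2+2a\kappa s^2,\qquad d\rho=d\delta_0+2as^2\tau^2\,d\nu,$$
and $\delta_0$ is the unit mass at $0$.

This measure satisfies the hypotheses of Lemma 2. The first integral is finite because $\nu$ is finite. The second diverges at $x=0$ because of the atom, and at $x\neq0$ because of the positive density.

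Hence $D$ has exactly one zero $\lambda_m$ in the right half-plane if $\beta>0$, and that zero is simple. If $\beta\le0$ it has none. Finally,
$$4\beta=4(k\cdot m)^2-|m|^4+4\kappa s_m^2|m|^2,$$
so $\beta>0$ exactly when $m\in\mathcal N_k$.

For real $\lambda>0$ we have $\operatorname{Im}D(\lambda)=2b\lambda$, so $\lambda_m$ is not real if $b\neq0$. If $b=0$, then $\overline{\lambda_m}$ is also a zero, so $\lambda_m$ is real by uniqueness. $\square$

## 5. Orbital instability: proof of (b)

**Linear growth.** The projection $P$ commutes with $e^{tL}$. Let
$$\Lambda=\limsup_{t\to\infty}t^{-1}\log\|e^{tL}P\|\le\|B\|.$$
By (a), there is an unstable eigenvector with mean zero. Complexification preserves operator norms, so $\Lambda>0$.

On states independent of $x$, the linear flow grows at most polynomially. There $\operatorname{Re}u$ is constant, so $(\psi,\chi)=O(1+|t|)$, and then $\operatorname{Im}u=O(1+t^2)$.

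Set $\mu=3\Lambda/4$, so that $\mu<\Lambda<3\mu/2$. Then, for some $C_1$,
$$\sup_{t\ge0}e^{-\mu t}\|e^{tL}P\|=\infty,\qquad\|e^{tL}\|\le C_1e^{3\mu t/2}\quad(t\ge0).\tag{9}$$
Fix $\varepsilon=\min\{1,\ \mu/(16C_1C_F)\}$.

**Choice of data.** Let $0<\delta<1$. By (9), there are $t_1>0$ and $Y=PY\in\mathcal X$ with
$$e^{-\mu t_1}\|e^{t_1L}Y\|>\|Y\|/\delta.$$
Let $T$ maximize $e^{-\mu t}\|e^{tL}Y\|$ over $[0,t_1]$, and rescale $Y$ so that $\|e^{TL}Y\|=\varepsilon$. Maximality gives
$$\|e^{tL}Y\|\le\varepsilon e^{\mu(t-T)}\quad(0\le t\le T),\qquad\|Y\|<\delta\varepsilon e^{-\mu T}.\tag{10}$$
In particular, $\|Y\|<\delta$ and $T\le\mu^{-1}\log(1/\|Y\|)$.

**The nonlinear solution.** Let $X(0)=Y$. Suppose that $t\le T$ and that $\|X(\tau)\|\le2\varepsilon e^{\mu(\tau-T)}$ on $[0,t]$. Duhamel's formula gives
$$\|X(t)-e^{tL}Y\|\le4C_1C_F\varepsilon^2\int_0^te^{3\mu(t-\tau)/2}e^{2\mu(\tau-T)}d\tau\le\frac{8C_1C_F}{\mu}\,\varepsilon^2e^{2\mu(t-T)}\le\frac\varepsilon2\,e^{\mu(t-T)} .$$
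Together with (10), this improves the factor $2$ in the assumed bound to $3/2$. By continuity, the estimate holds on all of $[0,T]$.

Since $e^{TL}Y$ has mean zero and norm $\varepsilon$, inequality (2) yields
$$\operatorname{dist}(X(T),\mathcal O)\ge\|PX(T)\|\ge\varepsilon/2 .$$
As $\varepsilon$ does not depend on $\delta$, this is orbital instability. For $\delta\le\varepsilon/(4C_0)$, Lemma 1 then gives $\|Pu(T)\|_2\ge\varepsilon_0:=\varepsilon/(4C_0)$. $\square$

## 6. Stability: proof of (c)

Let $k=0$, $\delta=\|X(0)\|\le1$ and $g(t)=\|\nabla u(t)\|_2$. By Parseval's identity, $\|Pu\|_2\le g$ and $2\sqrt\kappa\,\|SPu\|_2\le\sqrt\theta\,g$. So (6) and (7) give
$$C\delta^2\ge\mathcal H\ge g^2\Big[1-\big(\sqrt{\theta M}+Cg\big)^2\Big].$$
Recall that $\theta<1$ and $|M-1|\le3\delta$. Hence there is $g_0>0$ such that, for small $\delta$, the bracket is at least $(1-\theta)/2$ whenever $g\le g_0$. Thus $g\le g_0$ implies $g\le C\delta$. Since $g$ is continuous and $g(0)\le\delta$, we get $g(t)\le C\delta$ for all $t$ once $\delta$ is small. Lemma 1 now gives $\operatorname{dist}(X(t),\mathcal O)\le C\delta$.

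Apply this to the solution $X^\alpha$ with data $\alpha Y$. By (2), $\|PX^\alpha(t)\|\le C\alpha\|Y\|$ for small $\alpha>0$. For fixed $t$, Duhamel's formula gives $X^\alpha(t)/\alpha\to e^{tL}Y$ as $\alpha\to0$. Hence $\|e^{tL}P\|\le C$ for all $t\in\mathbb R$. On states independent of $x$ the growth is at most polynomial. The Laplace transform formula for the resolvent, in both time directions, then shows that the spectrum is imaginary.

For the Hartree equation (5), $u$ solves the first equation of (1) with $V=-\kappa S^2r$. Replacing $u(t,x)$ by $u(t,x+tk)$ reduces both the equation and its linearization to $k=0$, and preserves norms and the orbit. The mass is conserved, and so is (6) without its last two terms. Lemma 1 and the argument above therefore apply with the field components omitted. The linearized Hartree operator commutes with $(1-\Delta)^{1/2}$, so the linear conclusions hold in $L^2$ as well. $\square$

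**Remark on mean-zero data.** The bound on $e^{tL}P$ says that linear perturbations with mean zero stay bounded, as announced in [GR1, §2.3]. Theorem 4.2 of [GR1], as printed, requires mean zero only of $u$. The difference concerns solutions independent of $x$ with $u(0)=0$. For these, $\psi$ is a free wave and $u=ip$ with $p'=-s_0\int\sigma_2\psi\,dz$.

If $n\ge5$, then $\Gamma\in L^2$ and $p-\frac{s_0}c\int\Gamma\chi\,dz$ is constant, so the printed version follows too. If $n=3,4$ and $s_0\neq0$, a condition on the field is necessary. Indeed, taking $\psi(0)=0$ gives
$$p(t)=-\frac{s_0}c\int\frac{1-\cos(ct|\xi|)}{|\xi|^2}\,\widehat\sigma_2(\xi)\,\widehat\chi(0,\xi)\frac{d\xi}{(2\pi)^n}.$$
Since $\widehat\sigma_2(0)\ne0$, the $L^2$ norm of this kernel is unbounded in $t$. By the uniform boundedness principle, $p$ is unbounded for some $\chi(0)\in L^2$.
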